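\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Area}{Area}
\allowdisplaybreaks

\begin{document}

\title[Regularity of Sobolev free boundaries]{Regularity of Sobolev free boundaries for weak solutions of Alt-Caffarelli type problems}
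\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative weak solutions of $-\Delta u=f$ in $\Omega\subset\R^n$, $u=0$ and $\partial_\nu u=Q$ on $\partial\Omega$, with $f$ and $Q>0$ smooth. Domingo-Pasarin and Ros-Oton proved that $\partial\Omega$ is smooth if it is Lipschitz and $f\ge0$. We show that it is enough for $\partial\Omega$ to be locally a $W^{1,2n-2}$ graph, whatever the sign of $f$, and that the exponent $2n-2$ is optimal for every $n\ge3$. In the plane a continuous graph is enough. When $f\ge0$ and $n\ge3$, the exponent can be lowered to $n$, and to $2-2/n$ in low dimensions, but not to $1$. We give applications to Serrin's problem and to the Poisson kernel.
\end{abstract}

\maketitle

\section{Introduction}

Serrin's theorem \cite{Ser71} says that balls are the only bounded $C^2$ domains whose torsion function has constant normal derivative. Its extension to rough domains, and the characterisation of smooth domains by their Poisson kernel, both lead to the one-phase problem of Alt and Caffarelli \cite{AC81},
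\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
-\Delta u&=f &&\text{in }\Omega\cap B_1\\
u&=0 &&\text{on }\partial\Omega\cap B_1\\
\partial_\nu u&=Q &&\text{on }\partial\Omega\cap B_1,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the inward normal. In both applications the Neumann condition is only known in the sense of distributions. The question is how much must be assumed about $\partial\Omega$ in order to conclude that it is smooth.

For viscosity solutions, Lipschitz free boundaries are smooth by the work of Caffarelli \cite{Caf87} and De Silva \cite{DeS11}. Rougher graphs have been studied when $f\equiv0$ and $Q\equiv1$. De Silva and Jerison \cite{DJ11} proved a gradient bound for the free boundaries of monotone minimizers, and Engelstein, Fern\'andez-Real and Yu \cite{EFY23} showed that entire viscosity solutions whose free boundary is a continuous graph are minimizers.

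Distributional solutions are much more flexible. The domains of Keldysh and Lavrentiev \cite{KL37} and of Lewis and Vogel \cite{LV91,LV01} have constant Poisson kernel without being smooth, and Zhang \cite{Zha26} recently found similar examples for Serrin's problem. Such examples are excluded by the upper density bound
\begin{equation}\label{eq:ahlfors}
\cH^{n-1}(\partial\Omega\cap B_r(x))\le Cr^{n-1},
\end{equation}
which is assumed in the symmetry theorems of Lewis and Vogel \cite{LV02} and of Figalli and Zhang \cite{FZ25}, and in an equivalent form in \cite{AC81}.

Our starting point is the theorem of Domingo-Pasarin and Ros-Oton \cite{DR26}: if $\Omega$ is a Lipschitz domain, $f\ge0$, and \eqref{eq:problem} has a non-negative distributional solution, then $\partial\Omega\cap B_1$ is smooth. They point out that the Lewis--Vogel boundaries have H\"older parametrisations of every exponent below one, so that the Lipschitz assumption is optimal in that sense. Those boundaries are not constructed as graphs, however. In this paper we determine what happens for graphs.

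\subsection{Main results}

Throughout the paper $f,Q\in C^\infty(B_1)$ and $Q>0$. We say that an open set $\Omega\subset\R^n$ is a \emph{$C^0$ domain} if near each boundary point it has the form $\{x_n>g(x')\}$, in suitable orthonormal coordinates, with $g$ continuous. It is a \emph{$W^{1,p}$ domain} if $g$ can be chosen continuous and in $W^{1,p}$. For $p<\infty$ such a domain may have cusps, and need not satisfy \eqref{eq:ahlfors}.

\begin{definition}
We say that $u$ is a \emph{weak solution} of \eqref{eq:problem} if $\partial\Omega$ has locally finite $\cH^{n-1}$ measure in $B_1$, $u\in H^1_{\rm loc}(B_1)$, $u\ge0$, $u=0$ a.e.\ in $B_1\setminus\Omega$, and
\begin{equation}\label{eq:weak}
-\int_{B_1}\nabla u\cdot\nabla\eta\,dx=\int_{\partial\Omega}Q\eta\,d\cH^{n-1}-\int_\Omega f\eta\,dx\qquad\forall\eta\in C^\infty_c(B_1).
\end{equation}
\end{definition}

This is the notion used in the main theorem of \cite{DR26}. Our main result is the following.

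\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a $W^{1,2n-2}$ domain if $n\ge3$, or a $C^0$ domain if $n=2$. If \eqref{eq:problem} has a weak solution, then $\partial\Omega\cap B_1$ is a $C^\infty$ hypersurface.
\end{theorem}

No sign is imposed on $f$. The exponent cannot be lowered in any dimension $n\ge3$.

\begin{theorem}\label{thm:cusp}
For every $n\ge3$ there are smooth functions $f$ and $Q>0$, and a set $\Omega=\{x_n>g(x')\}$ which is a $W^{1,p}$ domain for all $p<2n-2$, such that \eqref{eq:problem} has a weak solution and $\partial\Omega$ has a cusp at the origin. Precisely, $g(x')=-|x'|^{1/2+o(1)}$ as $x'\to0$.
\end{theorem}

In this example $f<0$. Under the assumption $f\ge0$ of \cite{DR26}, much less integrability is needed. Let $n^*$ be the smallest dimension in which the Alt-Caffarelli functional has a non-flat one-homogeneous minimizer. By \cite{JS15,DJ09} we have $5\le n^*\le7$. The recent preprint \cite{OAI26}, which we do not use, shows that $n^*=7$.

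\begin{theorem}\label{thm:low}
Let $n\ge3$ and $2-\frac2n\le p\le n$. Let $\Omega$ be a $W^{1,p}$ domain and let $u$ be a weak solution of \eqref{eq:problem}. Assume either that $f\ge0$, or that the local graphs also satisfy
\begin{equation}\label{eq:little}
\sup_{|x'-y'|\le r}|g(x')-g(y')|=o(r^{1/2})\qquad\text{as }r\to0.
\end{equation}
Then $u$ is locally Lipschitz, and $\partial\Omega\cap B_1$ is a $C^\infty$ hypersurface outside a relatively closed set $\Sigma$. Moreover:
\begin{enumerate}[label=\rm(\roman*)]
\item $\Sigma=\emptyset$ if $n\le n^*$ or if $p=n$;
\item otherwise, $\dim_{\cH}\Sigma\le n-n^*$ and $\cH^{n-p}(\Sigma)=0$.
\end{enumerate}
\end{theorem}

In view of the planar case and of \cite{EFY23}, one could hope that continuity of the graph is enough when $f\equiv0$, at least in low dimensions. This is false. For $n\ge3$, no modulus of continuity weaker than the Lipschitz one is enough, even for $W^{1,1}$ graphs.

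\begin{theorem}\label{thm:wild}
Let $n\ge3$ and let $\varpi$ be a concave modulus of continuity with $\varpi(r)/r\to\infty$ as $r\to0$. There is a periodic function $g\in W^{1,1}_{\rm loc}(\R^{n-1})$ with $|g(x')-g(y')|\le\varpi(|x'-y'|)$ such that $\Omega=\{x_n>g(x')\}$ admits a weak solution of \eqref{eq:problem} with $f\equiv0$ and $Q\equiv1$, but $\partial\Omega\cap B_1$ is not smooth.
\end{theorem}

\begin{remark}
We do not determine the optimal exponent in the restricted class $f\ge0$. Theorems \ref{thm:low} and \ref{thm:wild} place it in $[1,2-\frac2n]$ for $3\le n\le n^*$, and in $[1,n]$ for $n>n^*$.
\end{remark}

\subsection{Serrin's problem and the Poisson kernel}

Serrin's theorem was proved under \eqref{eq:ahlfors} in \cite{FZ25}, with other proofs for Lipschitz domains in \cite{DZ25,DR26}, and for planar Smirnov domains in \cite{Zha26}. Theorem \ref{thm:low} gives a class of domains in which \eqref{eq:ahlfors} need not be assumed.

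\begin{corollary}\label{cor:serrin}
Let $n\ge3$ and let $\Omega\subset\R^n$ be a bounded connected $W^{1,2-2/n}$ domain. Suppose that $u\in H^1_0(\Omega)$ and $c\in\R$ satisfy
\[
-\int_\Omega\nabla u\cdot\nabla\eta\,dx=c\int_{\partial\Omega}\eta\,d\cH^{n-1}-\int_\Omega\eta\,dx\qquad\forall\eta\in C^\infty_c(\R^n).
\]
Then $\Omega$ is a ball.
\end{corollary}

\begin{corollary}\label{cor:poisson}
Let $\Omega\subset\R^n$ be a bounded connected domain of class $C^0$ if $n=2$, $W^{1,2-2/n}$ if $3\le n\le n^*$, and $W^{1,n}$ if $n>n^*$. If the harmonic measure of $\Omega$ with some pole equals $Q\,\cH^{n-1}|_{\partial\Omega}$ for a positive $Q\in C^\infty(\R^n)$, then $\partial\Omega$ is $C^\infty$.
\end{corollary}

\subsection{Strategy of the proof}

In a Lipschitz domain, the two-sided bound $\cH^{n-1}(\partial\Omega\cap B_r)\approx r^{n-1}$ gives at the outset that $u$ is Lipschitz and non-degenerate \cite{DR26}. Here neither bound is available. Indeed, non-degeneracy fails in Theorem \ref{thm:cusp}, and Lipschitz continuity is what fails in examples of Lewis--Vogel type. We rely instead on the fact that upward translations map $\Omega$ into itself.

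The first step is a one-sided boundary Harnack principle: subsolutions that vanish on $\partial\Omega$ are bounded by a multiple of $u$. We prove it with the Baiocchi transform of $u$ and the quadratic barrier familiar from the obstacle problem \cite{Caf98}. This is the only place where the sign of $f$, or \eqref{eq:little}, is used. It shows that harmonic measure is bounded by surface measure, and that $e^{Kx_n}u$ is monotone in $x_n$ for some $K$.

Next we prove that $u$ is Lipschitz. We combine a Rellich-type estimate, obtained by translations as in \cite{Sav98}, with the subharmonicity of $|\nabla h|^{(n-2)/(n-1)}$ for harmonic $h$ \cite{SW60}. H\"older's inequality then produces the exponent $2-2/n$.

We then show that blow-up limits are minimizers. That monotone solutions minimize is a classical principle; see \cite{AAC01}, and \cite{EFY23} for the one-phase problem. Since $u$ is not yet known to be a viscosity solution, we use a discrete calibration argument based on \eqref{eq:weak}. Finally, we prove that $\partial_nu$ vanishes to first order at a singular point, which is incompatible with $g\in W^{1,n}$. This step is close in spirit to the arguments for minimizers in \cite{DJ11,ESV24,ELZ26}.

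The cusp of Theorem \ref{thm:cusp} is built from potentials of charges on a half-line, as in slender body theory \cite{HK67}. For Theorem \ref{thm:wild} we follow the idea of \cite{KL37,LV91}: we add small bumps to the boundary while keeping $|\nabla u|>1$ and controlling $\log|\nabla u|$. The new point is that for $n\ge3$ the bumps can oscillate horizontally, which preserves the graph property. We pass to the limit with the continuity point argument used in convex integration \cite{Kir03}.

\subsection{Organization of the paper}

Section \ref{sec:basic} collects basic properties of weak solutions. In Section \ref{sec:lip} we prove the comparison principle and the Lipschitz bound, and in Section \ref{sec:blow} we study blow-up limits. Theorems \ref{thm:main} and \ref{thm:low} are proved in Section \ref{sec:proof}, Theorems \ref{thm:cusp} and \ref{thm:wild} in Section \ref{sec:ex}, and the two corollaries in Section \ref{sec:app}.

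\section{Weak solutions and basic properties}\label{sec:basic}

Theorems \ref{thm:main} and \ref{thm:low} are local. In Sections \ref{sec:basic}--\ref{sec:proof} we therefore fix a boundary point and assume, after a rigid motion and a rescaling, that
\[
\Omega=\{x_n>g(x')\},\qquad g\in C(\R^{n-1}),\qquad g(0)=0,
\]
that $u\in H^1(B_1)$ is a weak solution, that $f$, $Q$ and their derivatives are bounded, and that $Q\ge Q_{\min}>0$. We write
\[
\delta(x)=x_n-g(x'),\qquad\sigma=\cH^{n-1}|_{\partial\Omega},
\]
so that $\Delta u=Q\sigma-f\chi_\Omega$. In particular $u$ is smooth in $\Omega\cap B_1$.

Since $\sigma$ is locally finite, we may also assume $g\in BV_{\rm loc}$. Since $g$ is continuous, $\sigma$ is the perimeter measure of $\Omega$ \cite[4.5.9]{Fed69}. The measure-theoretic inward normal satisfies $\nu_n\ge0$. The projection of $\sigma$ onto $\R^{n-1}$ dominates $dx'$. If $g\in W^{1,1}$, it equals $W\,dx'$, where
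\[
W=\sqrt{1+|\nabla g|^2}=1/\nu_n .
\]

We say that a function defined in $\Omega$ \emph{vanishes q.e.} on a part of $\partial\Omega$ if it tends to zero at all of its points except for a polar set. We recall two facts from potential theory.

\begin{lemma}\label{lem:pot}
Let $B$ be a ball, let $v\ge0$ be continuous in $\Omega\cap B$ and zero in $B\setminus\Omega$, and let $\Lambda\ge0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $v\in H^1_{\rm loc}(B)$ and $\Delta v\ge-\Lambda$ in $B$, then $v$ is locally bounded and vanishes q.e.\ on $\partial\Omega\cap B$.
\item If $v$ is bounded, vanishes q.e.\ on $\partial\Omega\cap B$, and $\Delta v\ge-\Lambda$ in $\Omega\cap B$, then $\Delta v\ge-\Lambda$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\zeta\in C_c^\infty(B)$, the upward translates of $\zeta v$ have compact support in $\Omega$. Hence $\zeta v\in H^1_0(\Omega)$, and the precise representative of $v$ is zero quasi-everywhere on $\partial\Omega\cap B$. This representative is upper semicontinuous, because $v+\Lambda|x|^2$ is subharmonic.

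(ii) Let $s\in L^1(B)$ be negative, subharmonic, and equal to $-\infty$ on the exceptional set. Then $(v-\eps+\eps s)_+$ vanishes near $\partial\Omega\cap B$, so it satisfies the inequality in $B$. Let $\eps\to0$.
\end{proof}

In particular, $u$ is locally bounded and vanishes q.e.\ on $\partial\Omega\cap B_1$. We call $z\in\partial\Omega\cap B_1$ a \emph{good point} if it belongs to the reduced boundary and $u(x)\to0$ as $x\to z$. Thus $\sigma$-a.e.\ point is good.

\begin{lemma}\label{lem:good}
If $z$ is a good point, then $r^{-1}u(z+rx)\to Q(z)(x\cdot\nu(z))_+$ in $W^{1,1}_{\rm loc}(\R^n)$ as $r\to0$.
\end{lemma}

\begin{proof}
For small $r$ we have $\sigma(B_r(z))\le Cr^{n-1}$, so the derivative of $r\mapsto\fint_{\partial B_r(z)}u$ is bounded. These averages tend to zero, hence they are $O(r)$. The rescalings are therefore locally bounded in $L^1$, and their Laplacians are locally bounded measures, so they are precompact in $W^{1,1}_{\rm loc}$. By De Giorgi's structure theorem, any limit $u_0$ vanishes in $\{x\cdot\nu<0\}$ and satisfies $\Delta u_0=Q(z)\cH^{n-1}|_{\nu^\perp}$. Then $u_0-Q(z)(x\cdot\nu)_+$ is harmonic and vanishes in a half-space, so it is zero.
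\end{proof}

The next lemma describes $\nabla u$ in the strips $S_h=\{x\in B_{1/2}:0<\delta(x)\le h\}$.

\begin{lemma}\label{lem:strip}
As $h\to0$ we have, for every $\eps>0$,
\[
\int_{S_h}|\nabla u|^2\,dx=O(h),\qquad\big|S_h\cap\{\,||\nabla u|-Q|>\eps\}\big|=o(h).
\]
\end{lemma}

\begin{proof}
Let $v=\zeta u$, with $\zeta\in C_c^\infty(B_1)$ equal to $1$ in $B_{1/2}$. Then $v\in H^1_0(\Omega)$ and $-\Delta v=F\in L^2$ in $\Omega$. The translate $\tilde v=v(\cdot-he_n)$ belongs to $H^1_0(\Omega)$, vanishes in $S_h$, and has the same Dirichlet energy as $v$. Hence
\[
\int_{S_h}|\nabla u|^2\le\int|\nabla(v-\tilde v)|^2=2\int\nabla v\cdot\nabla(v-\tilde v)=2\int_\Omega F(v-\tilde v)\le Ch.
\]

Let $E_h$ be the set in the second estimate, and put $\theta_h(z')=h^{-n}|E_h\cap(B_h'(z')\times\R)|$. Then $\theta_h\le C$ and $\int\theta_h\,dz'=c\,|E_h|/h$, so it suffices to show that $\theta_h\to0$ a.e. Let $z=(z',g(z'))$. If $z\notin B_1$, then $\theta_h(z')=0$ for small $h$. For almost every other $z'$, the point $z$ is good and $g$ is approximately differentiable at $z'$. The second property shows that $E_h\cap(B_h'(z')\times\R)$ is contained in $B_{C(z)h}(z)$, up to a set of measure $o(h^n)$. By Lemma \ref{lem:good}, $|E_h\cap B_{C(z)h}(z)|=o(h^n)$.
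\end{proof}

\section{Lipschitz regularity of weak solutions}\label{sec:lip}

\subsection{A comparison principle}

We will use the following form of the maximum principle.

\begin{lemma}\label{lem:barrier}
Let $M>0$ and let $\phi\in C(\Omega\cap B_{2R})$ satisfy $\phi\le M$. Assume that $\phi_+$ vanishes q.e.\ on $\partial\Omega\cap B_{2R}$ and that $\Delta\phi\ge2nM/R^2$ in $\{\phi>0\}$. Then $\phi\le0$ in $\Omega\cap B_R$.
\end{lemma}

\begin{proof}
Suppose that $\phi(y)>0$ with $y\in B_R$. In $\{\phi>0\}\cap B_R(y)$, the function $\phi-M|x-y|^2/R^2$ is subharmonic and bounded above, and its upper limit is non-positive at quasi-every boundary point. It is therefore non-positive, which is false at $y$.
\end{proof}

\begin{lemma}\label{lem:sqrt}
The function $(\partial_nu)_-$ is bounded in $B_{1/2}$ and vanishes q.e.\ on $\partial\Omega\cap B_{1/2}$. Moreover, there is $A>0$ such that $\sqrt u+Ax_n$ is non-decreasing in $x_n$ in $\Omega\cap B_{1/4}$.
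\end{lemma}

\begin{proof}
For small $t>0$ let $v_t=t^{-1}(u-u(\cdot+te_n))_+$. Then $0\le v_t\le u/t$, and $\Delta v_t\ge-C$ in $\Omega\cap B_{3/4}$ with $C$ independent of $t$. By Lemma \ref{lem:pot}(ii) the inequality holds in $B_{3/4}$. The functions $v_t$ are bounded in $L^2$, so by Caccioppoli's inequality they are bounded in $H^1_{\rm loc}(B_{3/4})$. Hence Lemma \ref{lem:pot}(i) applies to their limit $(\partial_nu)_-$.

Now let $\phi=-\partial_nu-A\sqrt u$, which is at most $(\partial_nu)_-$. Where $\phi>0$ we have $|\nabla u|^2>A^2u$. In particular $\nabla u\ne0$, so $u>0$, and
\[
\Delta\phi=\partial_nf+\frac{Af}{2\sqrt u}+\frac{A|\nabla u|^2}{4u^{3/2}}\ge-C+\frac{A(A^2-2\|f\|_\infty)}{4\sqrt u}.
\]
As $u$ is bounded in $B_{1/2}$, Lemma \ref{lem:barrier} applies for large $A$. It gives $\partial_nu\ge-A\sqrt u$ in $\Omega\cap B_{1/4}$, and the claim follows.
\end{proof}

For $x\in\Omega$ near the origin, consider the Baiocchi transform
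\[
U(x)=\int_0^{\delta(x)}u(x-se_n)\,ds=\int_0^{1/8}u(x-se_n)\,ds.
\]
It is continuous, and $0\le U\le C\delta$.

\begin{lemma}\label{lem:U}
We have $\Delta U\ge Q_{\min}/2$ in $\Omega$ near the origin. If \eqref{eq:little} holds, then also $u\ge\delta^2$ and $U\le C\delta u$ in $\Omega$ near the origin.
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be a test function supported in $\Omega$, close to the origin. Since the projection of $\sigma$ dominates $dx'$,
\[
\int U\Delta\eta=\int_0^{1/8}\Big(\int Q\,\eta(\cdot+se_n)\,d\sigma-\int_\Omega f\,\eta(\cdot+se_n)\,dx\Big)ds\ge\int\big(Q_{\min}-\|f\|_\infty\delta\big)\eta .
\]
This proves the first claim.

Assume \eqref{eq:little}. Fix $x\in\Omega$ near the origin, write $\delta=\delta(x)$, and let $r=N\delta^2$, where $N$ is a large constant. If $x$ is close enough to the origin, depending on $N$, then $r\le\delta/10$ and $\osc_{B'_{4r}(x')}g\le\delta/10$. In particular $B_{4r}(x)\subset\Omega$.

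Let $m$ be a median of $g$ in $B_r'(x')$ and let $z=(x',m)$. Both $\Omega$ and its complement fill at least a quarter of the cylinder $B'_r(x')\times(m-r,m+r)$. The relative isoperimetric inequality gives $\sigma(B_{3r/2}(z))\ge cr^{n-1}$. Testing \eqref{eq:weak} with a cutoff function, we obtain
\[
cr^{n-1}\le Cr^{n-2}\sup_{\Omega\cap B_{2r}(z)}u+Cr^n .
\]
Hence $u(y)\ge c_0r$ for some $y\in\Omega\cap B_{2r}(z)$, with $c_0$ independent of $N$. Since $0\le x_n-y_n\le2\delta$, Lemma \ref{lem:sqrt} gives, for $N$ large,
\[
\sqrt{u(y',x_n)}\ge\sqrt{c_0r}-2A\delta\ge\tfrac12\sqrt{c_0r}.
\]
By Harnack's inequality in $B_{4r}(x)$, we get $u(x)\ge cr-Cr^2\ge\delta^2$ if $N$ is large and $\delta$ is small. Finally, for $0<s<\delta$, Lemma \ref{lem:sqrt} gives $\sqrt{u(x-se_n)}\le\sqrt{u(x)}+A\delta\le(1+A)\sqrt{u(x)}$. Thus $U\le C\delta u$.
\end{proof}

\begin{proposition}\label{prop:comp}
Assume one of the following:
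\begin{enumerate}[label=\rm(\alph*)]
\item $f\ge0$;
\item $g$ satisfies \eqref{eq:little};
\item near the origin, $u$ is Lipschitz and $|\nabla u|\ge c>0$ in $\Omega$.
\end{enumerate}
Then there is $R_0\in(0,1/12)$ such that $u>0$ in $\Omega\cap B_{3R_0}$ and the following holds for all $R\le R_0$. Let $\psi\ge0$ be bounded and continuous in $\Omega\cap B_{2R}$, with $\Delta\psi$ bounded below, and let $\psi$ vanish q.e.\ on $\partial\Omega\cap B_{2R}$. Then $\psi\le Ku$ in $\Omega\cap B_R$ for some constant $K$.
\end{proposition}

\begin{proof}
In case (a), $u$ is superharmonic in the connected set $\Omega\cap(B_r'\times(-\frac12,\frac12))$, where $r$ is small. It is not identically zero there by \eqref{eq:weak}, so it is positive. In case (b) positivity is part of Lemma \ref{lem:U}. In case (c), a zero of $u$ in $\Omega$ would be a critical point.

Let $V$ be a large multiple of $U$ in cases (a) and (b), and of $u^2$ in case (c). If $R_0$ is small, then $\Delta V\ge1$ in $\Omega\cap B_{3R_0}$, and $V$ tends to zero on $\partial\Omega$. Suppose that $\Delta\psi\ge-\Lambda$, and set
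\[
\phi=\psi-Ku+LV,\qquad M=1+\sup\psi .
\]
Then $\Delta\phi\ge L+Kf-\Lambda$. By Lemma \ref{lem:barrier}, it suffices to find $K,L>0$ such that
\[
L+Kf\ge\Lambda+2nM/R^2\quad\text{and}\quad LV\le1+Ku\qquad\text{in }\Omega\cap B_{2R}.
\]
In case (a), take $L=\Lambda+2nM/R^2$. The set $\{LV\ge1\}\cap B_{2R}$ is compactly contained in $\Omega\cap B_{3R_0}$, where $u>0$, so any large $K$ works. In cases (b) and (c) we have $(1+\|f\|_\infty)V\le u$ if $R_0$ is small. We then take $K$ large and $L=(1+\|f\|_\infty)K$.
\end{proof}

\subsection{The gradient bound}

\begin{proposition}\label{prop:lip}
Let $n\ge3$ and $g\in W^{1,2-2/n}_{\rm loc}$. If $f\ge0$ or \eqref{eq:little} holds, then $u$ is Lipschitz near the origin.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $R=R_0$ and $D=\Omega\cap B_{2R}$. For $y\in D$, let $\omega^y$ be the harmonic measure of $D$, and let $G_y$ be the Green function extended by zero. Thus $\Delta G_y=\omega^y$ away from $y$. We apply Proposition \ref{prop:comp} to $\psi=(1-\zeta)G_y$, where $\zeta\in C_c^\infty(D)$ is a cutoff equal to $1$ near $y$, and obtain $Ku-\psi\ge0$ in $B_R$. By Lemma \ref{lem:pot}(ii), $\Delta(Ku-\psi)\ge-C$ in $B_R$. Restricting this inequality to the Lebesgue null set $\partial\Omega$ gives
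\begin{equation}\label{eq:omega}
\omega^y\le C_y\,\sigma\qquad\text{in }B_R.
\end{equation}

\emph{Step 2.} Let $P$ be a smooth solution of $-\Delta P=f$ in $B_{3/4}$, and put
\[
q=\frac{n-2}{n-1},\qquad M=1+\sup_{B_{1/2}}(Q+|\nabla P|),\qquad\Theta=\big(|\nabla(u-P)|^q-M^q\big)_+ .
\]
By the theorem of Stein and Weiss \cite{SW60}, the $q$-th power of the length of a harmonic gradient is subharmonic. Hence $\Theta$ is subharmonic in $\Omega\cap B_{1/2}$. Moreover $\Theta\le|\nabla u|^q\chi_E$, where $E=\{|\nabla u|>Q+1\}$.

Write $\Theta_t=\Theta(\cdot+te_n)$ and $p=2-2/n$. Since $\frac q2+\frac1p=1$,
\[
\frac1h\int_0^h\!\int_{B_R}\Theta_t\,d\sigma\,dt\le\frac1h\int_{S_h\cap E}|\nabla u|^qW\,dx\le\Big(\frac1h\int_{S_h}|\nabla u|^2\Big)^{q/2}\Big(\frac1h\int_{S_h\cap E}W^p\Big)^{1/p}.
\]
By Lemma \ref{lem:strip} the first factor is bounded. The second tends to zero as $h\to0$, because for every $L>0$
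\[
\frac1h\int_{S_h\cap E}W^p\,dx\le\int_{B_1'\cap\{W>L\}}W^p\,dx'+L^p\,\frac{|S_h\cap E|}h .
\]
Thus there is a sequence $t_k\downarrow0$ with $\int_{B_R}\Theta_{t_k}\,d\sigma\to0$.

\emph{Step 3.} The function $\Theta_t$ is continuous in $\overline D$. Let $\eta\in C_c(B_R)$ be a cutoff equal to $1$ in $B_{R/2}$, and let $H_t(y)=\int\eta\Theta_t\,d\omega^y$. This bounded harmonic function attains its boundary values quasi-everywhere. By Lemma \ref{lem:pot}(ii), the extension by zero of $(\Theta_t-H_t)_+$ is subharmonic in $B_{R/2}$. Therefore, for $y\in\Omega\cap B_{R/4}$,
\[
\Theta_t(y)\le H_t(y)+CR^{-n}\int_D\Theta_t\,dx\le H_t(y)+C,
\]
with $C$ independent of $t$ and $y$. By \eqref{eq:omega} and Step 2, $H_{t_k}(y)\to0$ for each $y$. Hence $\Theta\le C$ in $\Omega\cap B_{R/4}$, and $\nabla u\in L^\infty(B_{R/4})$.
\end{proof}

In the plane we use classical facts about Hardy spaces, for which we refer to \cite{Dur70}.

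\begin{proposition}\label{prop:plane}
If $n=2$, then condition {\rm(c)} of Proposition \ref{prop:comp} holds.
\end{proposition}

\begin{proof}
The rectifiable curve $\partial\Omega$ has a tangent at $\sigma$-a.e.\ point. At a good point $z$ with a tangent, Lemma \ref{lem:good} and interior estimates show that $\nabla u$ has non-tangential limit $Q(z)\nu(z)$. Choose small $a<0<b$ at which $g$ is differentiable, and such that the corresponding boundary points are good. Then $\nabla u$ is bounded on the three straight sides of the rectifiable Jordan domain $D=\{a<x_1<b,\ g(x_1)<x_2<\frac14\}$.

Let $P$ be smooth, with $-\Delta P=f$ and $\nabla P(0)=0$. The function $F=\partial_2(u-P)+i\partial_1(u-P)$ is holomorphic in $D$, and $\re F\ge-C$ by Lemma \ref{lem:sqrt}. If $\varphi$ maps the unit disc conformally onto $D$, it follows that $F\circ\varphi$ lies in the Hardy space of exponent $1/2$. By the theorems of Lindel\"of and of F.\ and M.\ Riesz, its angular limits agree a.e.\ with the boundary values found above, which are bounded. By Smirnov's theorem $F$ is bounded. Thus $u$ is Lipschitz near the origin.

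Since $\nu_2\ge0$, the boundary values of $F$ near the origin are close to the half-circle $\gamma=\{|w|=Q(0),\ \re w\ge0\}$. By Runge's theorem there is a polynomial $\Pi$ with $|\Pi|<1$ on $\gamma$ and $|\Pi(0)|>1$. The bounded function $\Pi\circ F\circ\varphi$ is the Poisson integral of its boundary values, so $\limsup_{x\to0}|\Pi(F(x))|\le1$. Hence $|F|$, and with it $|\nabla u|$, is bounded away from zero in $\Omega$ near the origin.
\end{proof}

\section{Blow-up limits of weak solutions}\label{sec:blow}

In this section and the next we assume either that $n=2$ or that the hypotheses of Theorem \ref{thm:low} hold. By Section \ref{sec:lip}, there is $R\in(0,1/4)$ such that $u$ is Lipschitz in $B_R$ and $\{u>0\}\cap B_R=\Omega\cap B_R$. Applying Proposition \ref{prop:comp} to $(\partial_nu)_-$, we also obtain $K>0$ such that
\begin{equation}\label{eq:mono}
\partial_nu+Ku\ge0\qquad\text{in }\Omega\cap B_R.
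\end{equation}
Let $Q_0=Q(0)$ and
\[
J(v,B)=\int_B\big(|\nabla v|^2+Q_0^2\chi_{\{v>0\}}\big)\,dx .
\]

\begin{proposition}\label{prop:almost}
For every $\eps>0$ there is $r>0$ with the following property. If $v$ is Lipschitz in $\overline{B_r}$, $v=u$ on $\partial B_r$, and $0\le v\le\sup_{B_r}u$, then
\[
J(u,B_r)\le J(v,B_r)+\eps\,\big|B_r\cap(\{u>0\}\triangle\{v>0\})\big|+C\int_{B_r}|u-v|,
\]
where $C$ does not depend on $\eps$ or $v$.
\end{proposition}

\begin{proof}
For small $|t|$ and any function or vector field $w$, write $w^t=e^{Kt}w(\cdot+te_n)$. Then $u^t$ is a weak solution with data $f^t$, $Q^t$ in $\Omega_t=\Omega-te_n$. We denote the surface measure of $\partial\Omega_t$ by $\sigma_t$. By \eqref{eq:mono}, $u^t$ is non-decreasing in $t$.

Fix a small $\tau>0$ such that $|(Q^t)^2-Q_0^2|\le\eps$ in $B_\tau$ for $|t|\le\tau$. Since $g$ is continuous and $u(\tau e_n)>0=u(0)$, there is $r<\tau$ such that $u^{-\tau}=0$ and $u^\tau\ge\sup_{B_r}u$ in $B_r$. Thus $u^{-\tau}\le v\le u^\tau$. From now on we work in $B_r$.

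Let $h=\tau/N$. For $-N\le j<N$ define
\[
v_j=\min\big(\max(v,u^{jh}),u^{(j+1)h}\big),
\]
and let $t_j$ be the endpoint of $[jh,(j+1)h]$ which is closer to zero. Repeated use of the identity $J(\max(a,b))+J(\min(a,b))=J(a)+J(b)$ gives
\begin{equation}\label{eq:telescope}
J(v)-J(u)=\sum_j\big(J(v_j)-J(u^{t_j})\big).
\end{equation}
The Lipschitz functions $\phi_j=|v_j-u^{t_j}|$ vanish on $\partial B_r$, are bounded by $Ch$, and add up to $|u-v|$. The sets $Z_j=\{v_j>0\}\triangle\{u^{t_j}>0\}$ are contained in $\{u>0\}\triangle\{v>0\}$ and in the disjoint strips $\Omega_{(j+1)h}\setminus\Omega_{jh}$. By \eqref{eq:telescope}, it is enough to prove that
\begin{equation}\label{eq:slice}
J(v_j)-J(u^{t_j})\ge-\eps|Z_j|-C\int\phi_j-o(h)
\end{equation}
uniformly in $j$, and to let $N\to\infty$. We drop the index from $t_j$, $\phi_j$ and $Z_j$.

\emph{Case $j<0$.} Here $v_j=u^t-\phi$, with $\phi=0$ outside $\Omega_t$ and $\phi=u^t$ in $Z$. By \eqref{eq:weak},
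\[
J(v_j)-J(u^t)=\int|\nabla\phi|^2-2\int f^t\phi-Q_0^2|Z|\ge\int_Z\big(|\nabla u^t|^2-(Q^t)^2\big)-\eps|Z|-C\int\phi .
\]
Since $Z+te_n\subset S_h$, the first term on the right is at least $-C\int_{S_h}(Q^2-|\nabla u|^2)_+$. This is $o(h)$ by Lemma \ref{lem:strip}.

\emph{Case $j\ge0$.} Here $v_j=u^t+\phi$ and $Z=\{\phi>0\}\setminus\Omega_t$. By \eqref{eq:weak},
\begin{equation}\label{eq:out}
J(v_j)-J(u^t)=\int|\nabla\phi|^2+Q_0^2|Z|-2\int Q^t\phi\,d\sigma_t+2\int_{\Omega_t}f^t\phi .
\end{equation}
Given $\kappa>0$, choose a smooth vector field $X$ with $|X|\le Q$ and $\int_{B_R}(Q-X\cdot\nu)\,d\sigma\le\kappa$. By the divergence theorem in the complement of $\Omega_t$, and since $\phi\le Ch$ and $|Z|\le Ch$,
\[
2\int Q^t\phi\,d\sigma_t\le2\int_Z\Div(\phi X^t)+C\kappa h\le\int_Z\big(|\nabla\phi|^2+(Q^t)^2\big)+C_Xh^2+C\kappa h .
\]
We insert this in \eqref{eq:out}. Since $\kappa$ is arbitrary, \eqref{eq:slice} follows.
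\end{proof}

From here, non-degeneracy and compactness follow as in \cite{AC81}.

\begin{lemma}\label{lem:nondeg}
There are $c_0,r_0>0$ such that, if $B_\rho(x)\subset B_{r_0}$ and $\sup_{B_\rho(x)}u\le c_0\rho$, then $u=0$ in $B_{\rho/2}(x)$.
\end{lemma}

\begin{proof}
Write $m=m(x,\rho)=\rho^{-1}\sup_{B_\rho(x)}u$ and assume $m\le1$. Let $\zeta$ be a cutoff in $B_\rho(x)$ equal to $1$ in $B_{\rho/2}(x)$. We apply Proposition \ref{prop:almost} with $\eps=Q_0^2/2$ and $v=(1-\zeta)u$. Since $\int\nabla u\cdot\nabla(\zeta u)=\int f\zeta u$ and $\int|\nabla(\zeta u)|^2=\int(u^2|\nabla\zeta|^2+f\zeta^2u)$, we get
\begin{equation}\label{eq:vol}
|\Omega\cap B_{\rho/2}(x)|\le C(m^2+m\rho)\rho^n .
\end{equation}
As $\Delta u\ge-C$, the mean value inequality then gives $m(x,\rho/4)\le Cm^3+C\rho$.

Suppose that $m(x,\rho)\le c_0$. Each $z\in B_{\rho/2}(x)$ has $m(z,\rho/2)\le2c_0$. If $c_0$ and $r_0$ are small, iteration gives $m(z,4^{-k}\rho/2)\to0$. By Lemma \ref{lem:good}, $z$ is not a good point. Thus $\sigma(B_{\rho/2}(x))=0$, so $\chi_\Omega$ is constant a.e.\ in this ball. By \eqref{eq:vol} the constant is zero.
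\end{proof}

Given $r_k\downarrow0$, we write $u_k(x)=u(r_kx)/r_k$ and $\Omega^k=\Omega/r_k$. A \emph{blow-up limit} is a locally uniform limit of such a sequence. Blow-up limits exist because $u$ is Lipschitz.

\begin{proposition}\label{prop:min}
Every blow-up limit $u_0$ minimizes $J$ in all balls, and $0\in\partial\{u_0>0\}$.
\end{proposition}

\begin{proof}
The last claim follows from Lemma \ref{lem:nondeg}. Let $v\ge0$ be Lipschitz, with $v=u_0$ outside $B_\rho$. Let $\rho'>\rho$, let $\zeta$ be a cutoff in $B_{\rho'}$ equal to $1$ in $B_\rho$, and set $v_k=v+(1-\zeta)(u_k-u_0)\ge0$. After rescaling, Proposition \ref{prop:almost} gives $J(u_k,B_{\rho'})\le J(v_k,B_{\rho'})+o(1)$. Since $u_k\to u_0$ uniformly and weakly in $H^1(B_{\rho'})$,
\[
\liminf_{k\to\infty}\int_{B_{\rho'}}\big(|\nabla u_k|^2-|\nabla v_k|^2\big)\ge\int_{B_\rho}\big(|\nabla u_0|^2-|\nabla v|^2\big).
\]
Also $\chi_{\{u_0>0\}}\le\liminf_k\chi_{\{u_k>0\}}$. Hence $J(u_0,B_\rho)\le J(v,B_\rho)+Q_0^2|B_{\rho'}\setminus B_\rho|$, and we let $\rho'\to\rho$. For a general competitor $v$, we approximate $v-u_0$ in $H^1$ by Lipschitz functions $w$, supported in $B_{2\rho}$, that agree with it outside sets of small measure, and we use $(u_0+w)_+$.
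\end{proof}

We recall the following facts about a minimizer $u_0$; see \cite{AC81,Wei99,Vel23}. It is a viscosity solution, and its zero set has positive density at free boundary points. Its blow-ups at these points are one-homogeneous minimizers. Its free boundary is smooth outside a closed set, which is empty if $n<n^*$ and has dimension at most $n-n^*$ otherwise. If $u_0$ is defined in $\R^n$ and does not depend on $x_n$, then it is a minimizer in $\R^{n-1}$. By a diagonal argument, a blow-up of a blow-up limit of $u$ is again a blow-up limit of $u$. In particular, $u$ has a one-homogeneous blow-up limit.

It also follows that $u$ is a viscosity solution. This means that if $\varphi\in C^2$ and $\varphi_+$ touches $u$ from below (above) at $z\in\partial\Omega$, with $\nabla\varphi(z)\ne0$, then $|\nabla\varphi(z)|\le Q(z)$ (respectively $\ge$). Indeed, the origin was an arbitrary boundary point, so we may take $z=0$. Then $(\nabla\varphi(0)\cdot x)_+$ touches the minimizer $u_0$ at a free boundary point. We can therefore use the following result.

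\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DeS11}}]\label{thm:DS}
There are $\bar\eps,\alpha>0$, depending only on $n$, with the following property. Let $v$ be a viscosity solution of \eqref{eq:problem} with $0\in\partial\{v>0\}$ and $Q(0)=1$. If $\|f\|_\infty+\|\nabla Q\|_\infty\le\bar\eps$ and $(x_n-\bar\eps)_+\le v\le(x_n+\bar\eps)_+$ in $B_1$, then the free boundary is a $C^{1,\alpha}$ graph in $B_{1/2}$, with universal bounds. Moreover, without the smallness assumptions, a free boundary which is a Lipschitz graph near $0$ is $C^{1,\alpha}$ near $0$.
\end{theorem}

Where $\partial\Omega$ is $C^{1,\alpha}$, the partial hodograph transform shows that it is $C^\infty$; see \cite{KN77} and \cite[Section 3]{DR26}. There $u$ is smooth up to the boundary and $\nabla u=Q\nu$. We let $\Sigma$ be the relatively closed set of the remaining boundary points.

\begin{corollary}\label{cor:dim}
Let $u_k\to u_0$, and let $\bar z$ be a smooth point of $\partial\{u_0>0\}$. Then, in a fixed ball around $\bar z$ and for $k$ large, the sets $\partial\Omega^k$ are $C^{1,\alpha}$ graphs with uniform bounds. Consequently $\Sigma=\emptyset$ if $n<n^*$, and $\dim_{\cH}\Sigma\le n-n^*$ otherwise.
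\end{corollary}

\begin{proof}
In a small ball around $\bar z$, the function $u_0$ is as flat as we wish. By uniform convergence and Lemma \ref{lem:nondeg}, so is $u_k$ for large $k$, and Theorem \ref{thm:DS} applies. This proves the first claim, and also that $\Sigma=\emptyset$ if $n<n^*$.

Suppose that $\cH^s(\Sigma)>0$. Then there are a point, which we take as the origin, and radii $r_k\to0$ such that $\cH^s_\infty(\Sigma\cap\overline{B_{r_k}})\ge cr_k^s$ and $u_k\to u_0$. By Lemma \ref{lem:nondeg} and the first claim, the sets $\Sigma/r_k$ accumulate only on the singular set of $u_0$. That set therefore has positive $\cH^s$ measure, so $s\le n-n^*$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:low}}\label{sec:proof}

It remains to study the singular points. Let $w=\partial_nu+Ku\ge0$, as in \eqref{eq:mono}. Both $w$ and $\Delta w$ are bounded in $\Omega\cap B_R$, and $w=Q\nu_n$ on $\partial\Omega\setminus\Sigma$. Since $n^*>2$, Corollary \ref{cor:dim} shows that $\Sigma$ has zero capacity.

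\begin{lemma}\label{lem:neumann}
Near the origin we have $\partial_\nu w\le C$ on $\partial\Omega\setminus\Sigma$.
\end{lemma}

\begin{proof}
Near the origin, $(|\nabla u|^2-Q^2)_+$ is bounded, its Laplacian is bounded below in $\Omega$, and it vanishes on $\partial\Omega\setminus\Sigma$. By Proposition \ref{prop:comp}, $F=|\nabla u|^2-Q^2-K'u\le0$ in $\Omega$ near the origin, for some $K'$. On $\partial\Omega\setminus\Sigma$ we have $F=0$ and $\nu_n\ge0$. Hence
\[
0\ge\partial_nF=2Q\,\partial_\nu\partial_nu-\partial_n(Q^2)-K'\partial_nu ,
\]
and the claim follows.
\end{proof}

\begin{proposition}\label{prop:harnack}
Suppose that $0\in\Sigma$ and that $u_k\to u_0$, with $u_0$ one-homogeneous. Then $w(r_ky)=O(r_k)$ for every $y\in\{u_0>0\}$.
\end{proposition}

\begin{proof}
The cone $\{u_0>0\}$ is connected. Indeed, each component fills at least half of the sphere, by the Faber--Krahn inequality, while $\{u_0=0\}$ has positive measure. By Harnack's inequality, it is thus enough to consider one point $y$, which we take with $|y|=1/4$.

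Suppose that $M_k=w(r_ky)$ satisfies $M_k/r_k\to\infty$ along a subsequence. The functions $v_k=w(r_k\,\cdot)/M_k$ are non-negative, $v_k(y)=1$, and
\begin{equation}\label{eq:vk}
|\Delta v_k|\le o(1)\ \text{ in }\Omega^k,\qquad\partial_\nu v_k\le Cr_k/M_k=o(1)\ \text{ on }\partial\Omega^k\setminus(\Sigma/r_k),
\end{equation}
uniformly on bounded sets. By Harnack's inequality, on each compact subset of $\{u_0>0\}$ they are eventually bounded below by a positive constant.

Fix a small closed ball $B^*\subset\{u_0>0\}$ centred at $y$. In $D_k=(\Omega^k\cap B_1)\setminus B^*$ consider
\[
\psi_k=|x-y|^{-n}-2^n+Au_k .
\]
We fix $A$ so large that $\partial_\nu\psi_k\ge1$ on the smooth part of $\partial\Omega^k\cap B_1$. For large $k$ we have $\Delta\psi_k\ge c>0$ in $D_k$, and $\psi_k\ge1$ in $B_{1/8}$. On $\partial B_1$, the inequality $\psi_k\ge0$ forces $Au_k\ge1$. Thus $\partial B^*$ and $\partial B_1\cap\{\psi_k\ge0\}$ lie in a fixed compact subset of $\{u_0>0\}$. It follows that there is $\eps>0$, independent of $k$, such that $F=\eps\psi_k-v_k$ is negative near $\partial B^*\cup\partial B_1$.

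Fix a large $k$. By \eqref{eq:vk}, $\Delta F\ge c\eps/2$ in $D_k$, and $\partial_\nu F\ge0$ on the smooth part of $\partial\Omega^k\cap B_1$. Let $\zeta$ be a Lipschitz function vanishing near $\Sigma/r_k$. Recalling that $\nu$ points inward, we integrate by parts and find
\[
\frac{c\eps}2\int_{D_k}\zeta^2F_+\le-\int_{D_k}\nabla(\zeta^2F_+)\cdot\nabla F\le\int_{D_k}F_+^2|\nabla\zeta|^2 .
\]
The function $F_+$ is bounded and $\Sigma$ has zero capacity. Letting $\zeta\to1$ with $\|\nabla\zeta\|_{L^2}\to0$, we get $F\le0$. Hence $v_k\ge\eps$ in $\Omega^k\cap B_{1/8}$.

Since $u(0)=0$, this shows that $\partial_nu\ge c'>0$ in $\Omega$ near the origin. As $\nabla u$ is bounded, $u$ is monotone in a cone of directions there, so $\partial\Omega$ is a Lipschitz graph near $0$. By Theorem \ref{thm:DS}, $0\notin\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
The Lipschitz bound is Proposition \ref{prop:lip}, and the estimate for $\dim_{\cH}\Sigma$ is Corollary \ref{cor:dim}. Suppose that $0\in\Sigma$, and let $u_k\to u_0$ with $u_0$ one-homogeneous. Proposition \ref{prop:harnack} gives $\partial_nu_0\equiv0$, so $u_0$ is a homogeneous minimizer in $\R^{n-1}$. If $n\le n^*$, then $u_0$ is flat, and $0\notin\Sigma$ by Corollary \ref{cor:dim}. Thus $\Sigma=\emptyset$ in this case.

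In general, let $\bar z$ be a smooth point of $\partial\{u_0>0\}$. By Corollary \ref{cor:dim}, there are $\rho>0$, a ball centred at some $y\in\{u_0>0\}$, and uniformly $C^{1,\alpha}$ domains $D_k\subset\Omega^k$ near $\bar z$ which contain this ball and satisfy $\partial\Omega^k\cap B_\rho(\bar z)\subset\partial D_k$. By Hopf's lemma, their Poisson kernels with pole at $y$ are bounded below uniformly. The function $w(r_k\,\cdot)$ is non-negative, has Laplacian $O(r_k^2)$, and is $O(r_k)$ at $y$. Therefore
\[
\int_{\partial\Omega^k\cap B_\rho(\bar z)}\nu_n\,d\cH^{n-1}\le Cr_k .
\]
Hence $\nu_n\le Cr_k$ on a subset of $\partial\Omega\cap B_{Cr_k}$ of measure at least $cr_k^{n-1}$.

The measure $\mu=\nu_n^{1-p}\sigma$ projects to $W^p\,dx'$, so it is locally finite. We have shown that
\[
\limsup_{r\to0}\,r^{p-n}\mu(B_r(z))>0\qquad\text{for every }z\in\Sigma .
\]
If $p=n$, this is impossible because $\mu$ has no atoms, so $\Sigma=\emptyset$. If $p<n$, it implies $\cH^{n-p}(\Sigma)=0$, because $\mu(\Sigma)=0$; see \cite[2.10.19]{Fed69}.
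\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=2$, the result is contained in Corollary \ref{cor:dim}. If $n\ge3$, Morrey's inequality in $\R^{n-1}$ gives
\[
\osc_{B_r'(x')}g\le Cr^{1/2}\|\nabla g\|_{L^{2n-2}(B'_r(x'))}=o(r^{1/2}),
\]
locally uniformly in $x'$. Thus \eqref{eq:little} holds. Since $2n-2\ge n$, Theorem \ref{thm:low} applies with $p=n$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

\subsection{A cusp}

In this subsection $n\ge3$, $t=-x_n$ and $\rho=|x'|$, and all functions of $x$ depend only on $(\rho,t)$. For $n=4$ the model is $t^2-t^4/\rho$, which vanishes on the cusp $\{\rho=t^2\}$ and has radial derivative $1$ there. We will correct such a model to infinite order at the origin, and absorb the remaining errors in $f$ and $Q$.

Let $D=t\partial_t$ and $\tau=\log(1/t)$, and fix an irrational number $\theta\in(0,1/4)$. Let $\chi$ be a smooth cutoff, equal to $1$ in $[0,\frac14]$ and supported in $[0,\frac12)$. We denote by $\cS^a$ the class of smooth functions $F(y,t)$, defined for $y\in[\frac12,2]$ and small $t>0$ and possibly independent of $y$, such that
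\[
D^j\partial_y^lF=O(t^{a-\eps})\qquad\text{for all }j,l\ge0\text{ and all }\eps>0.
\]
Below, $\eps$ always denotes an arbitrarily small positive number.

Choose $c_n$ so that $\kappa(r)=(n-2)c_n(1+r^2)^{-n/2}$ has integral one over $\R$; thus $c_3=\frac12$. For $s>0$, let $N_m(x,s)$ be the function $c_n(\rho^2+(t-s)^2)^{1-n/2}$ minus its Taylor polynomial of degree $m$ at $x=0$. Define
\[
T\lambda(x)=\int_0^\infty N_m(x,s)\lambda(s)\,ds .
\]
Here $\lambda$ is a \emph{density of order $b$}, by which we mean a smooth function on $(0,\infty)$, with bounded support, that belongs to $\cS^b$. The integer $m$ is determined by $m<b+3-n\le m+1$, with one exception: if $n=3$ and $b=2$, we take $m=2$ and require $D^j\lambda=O(t^2\tau^{-3/2})$ for all $j$. In all cases $T\lambda$ is a Newtonian potential minus a harmonic polynomial. It is harmonic outside the half-axis $L=\{\rho=0,\ t\ge0\}$. For $n=3$ we also set
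\[
\cA\lambda(t)=T\lambda(t^{1+\theta},t).
\]

\begin{lemma}\label{lem:slender}
Let $\lambda$ be a density of order $b$. Near the origin,
\begin{equation}\label{eq:Tbound}
|T\lambda(x)|\le C|x|^{b-\eps}\operatorname{dist}(x,L)^{3-n-\eps}.
\end{equation}
If $R(t)>0$ satisfies $R\in\cS^2$ and $1/R\in\cS^{-2}$, then
\begin{equation}\label{eq:slender}
T\lambda(Ry,t)\in
\begin{cases}
\frac1{n-3}\,\lambda\,(Ry)^{3-n}+\cS^{b+2(3-n)+\theta}&\text{if }n\ge4,\\[2pt]
\cA\lambda+\lambda\log\big(t^{1+\theta}/(Ry)\big)+\cS^{b+\theta}&\text{if }n=3.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $s\notin[|x|/2,2|x|]$ we have $|N_m|\le C|x|^{m+1}s^{2-n-m}/(|x|+s)$. By the choice of $m$, this range contributes $O(|x|^{b+3-n-\eps})$ to $T\lambda$. Integrating the kernel over the remaining range gives \eqref{eq:Tbound}.

For $0<\eta\le1$, let $k(\eta,s)$ be the value of $N_m(\cdot,s)$ at $(\rho,t)=(\eta,1)$. By homogeneity,
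\begin{equation}\label{eq:scaled}
T\lambda(\eta t,t)=t^{3-n}\int_0^\infty k(\eta,s)\lambda(ts)\,ds .
\end{equation}
For $|s-1|\le\frac12$, the kernel $k$ differs from $c_n(\eta^2+(s-1)^2)^{1-n/2}$ by a smooth function. Elsewhere, $k$ and all its $\eta$-derivatives are $O(s^{2-n-m}/(1+s))$. In particular $T\lambda(t,t)\in\cS^{b+3-n}$. Near $s=1$ we have $\eta^{n-2}\partial_\eta k=-\eta^{-1}\kappa((s-1)/\eta)+O(\eta)$, and $\kappa$ has finite first moment. Hence
\[
(\rho^{n-2}\partial_\rho T\lambda)(\eta t,t)=-\lambda(t)+E(\eta,t),\qquad D^j(\eta\partial_\eta)^lE=O(\eta\,t^{b-\eps}).
\]
For the derivatives we have used that $D$ falls on $\lambda$ in \eqref{eq:scaled}, and that $\eta\partial_\eta$ replaces $\kappa$ by a function with the same decay and integral zero. We obtain \eqref{eq:slender} by integrating in $\eta$ down to $Ry/t$, starting from $\eta=1$ if $n\ge4$ and from $\eta=t^\theta$ if $n=3$.
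\end{proof}

If $n\ge4$, the approximate radius of the cusp will be $R=\chi t^2$. If $n=3$, it has to solve a non-local equation.

\begin{lemma}\label{lem:three}
Let $n=3$ and $\cN(R)=R\log(t^{1+\theta}/R)+\cA R$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a density $R\ge0$ of order $2$ with $\cN(R)=0$ for small $t$, and $D^j(R-t^2\tau^{-3/2})=O(t^2\tau^{-2})$ for all $j$.
\item If $b>2$ is not an integer and $H(t)\in\cS^b$, there is a density $\mu$ of order $b$ such that $\mu\big(\log(t^{1+\theta}/R)-1\big)+\cA\mu=H$ for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:scaled} with $\eta=t^\theta$. Over $\{|s-1|\le\frac12\}$, the integrals of $k$ and $|k|$ equal $\theta\tau+O(1)$, and that of $|s-1||k|$ is bounded. If $m=2$, then $k=-\frac12(1-\frac{\eta^2}2)s^{-3}+O(s^{-2})$ as $s\to0$. For $\gamma>1$, let $p_\gamma=t^2\tau^{-\gamma}$ in $(0,\frac12)$ and $p_\gamma=0$ elsewhere, so that $t^2\int_0^tp_\gamma(s)s^{-3}ds=\tau p_\gamma/(\gamma-1)$. Let $R_*=\chi p_{3/2}$. For small $t$ these facts give
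\begin{align}
|\cA\mu|&\le(\theta\tau+C)\,t^b&&\text{if }|\mu|\le t^b\text{ and }m<b<m+1,\label{eq:A1}\\
|\cA\mu|&\le\big((\theta+\tfrac1{2(\gamma-1)})\tau+C\big)p_\gamma&&\text{if }|\mu|\le p_\gamma\text{ and }m=2,\label{eq:A2}\\
\cA R_*&=\big((\theta-1)\tau+O(1)\big)R_* .\label{eq:A3}
\end{align}
The constant in \eqref{eq:A1} is locally uniform in $b$. Moreover, $D^j\cA\mu-\cA D^j\mu$ is a combination of operators with kernels $(\eta\partial_\eta)^lk$, $l\ge1$, applied to $D^i\mu$ with $i<j$. These kernels have bounded $L^1$ norm near $s=1$ and carry a factor $\eta$ elsewhere. The corresponding operators are thus bounded for the weights $t^b$ and $p_\gamma$.

(i) We have $\log(t^{1+\theta}/R_*)=(1-\theta)\tau+\frac32\log\tau$, so \eqref{eq:A3} gives $\cN(R_*)=O(R_*\log\tau)$. Since $D^jR_*=2^jR_*+O(p_{5/2})$, the same bound holds for $D^j\cN(R_*)$. Let $\|\mu\|=\sup|\mu|/p_2$. For continuous $\mu$ supported in $(0,t_0]$ with $\|\mu\|\le1$, define
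\[
\mathcal F(\mu)=\chi(t/t_0)\Big(\mu-\frac{\cN(R_*+\mu)}{(1-\theta)\tau}\Big).
\]
As $t_0\to0$ we have $\|\mathcal F(0)\|\to0$. By \eqref{eq:A2}, the derivative of $\mathcal F$ has norm at most
\[
q_0=\frac{\theta+1/2}{1-\theta}+o(1)<1 .
\]
So for small $t_0$ the iterates of $0$ converge to a fixed point $\mu$, and $R=R_*+\mu$ solves the equation for $t\le t_0/4$.

The only term of $D^j\mathcal F(\mu)$ that contains $D^j\mu$ is $\mathcal F'(\mu)D^j\mu$. By the bounds above, $\|D^j\mathcal F(\mu)\|\le q_0\|D^j\mu\|+C_j$, where $C_j$ depends on $\mu$ only through $\|D^i\mu\|$ for $i<j$. By induction on $j$, all these norms stay bounded along the iteration. This proves (i).

(ii) We argue in the same way, with $\mu(\log(t^{1+\theta}/R)-1)+\cA\mu-H$ in place of $\cN(R_*+\mu)$, and with the norms $\sup|\mu|/t^{b-\eps}$. The map is now affine. By \eqref{eq:A1}, its Lipschitz constant is at most $\theta/(1-\theta)+o(1)$, uniformly for small $\eps$.
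\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Let $R=\chi t^2$ if $n\ge4$, and let $R$ be given by Lemma \ref{lem:three} if $n=3$. In both cases $R\in\cS^2$, $1/R\in\cS^{-2}$, and $DR/R\to2$ as $t\to0$. For a function $w(\rho,t)$ we write $\hat w(y,t)=w(Ry,t)/R$. We also set $\Phi(y)=\int_1^ys^{2-n}ds$.

\emph{Step 1. The leading term.} For a large constant $A$, let
\[
w_0=A\rho^2+\frac{t^2}{n-3}-T(R^{n-2})\quad\text{if }n\ge4,\qquad w_0=A\rho^2-TR\quad\text{if }n=3.
\]
Outside $L$, $\Delta w_0$ equals a positive constant $c_*$. By \eqref{eq:slender} and Lemma \ref{lem:three}(i), $\hat w_0\in\Phi+\cS^\theta$. We claim that, near the origin,
\begin{equation}\label{eq:pos}
w_0\ge|x|^{2+\theta/2}\qquad\text{where }t\le0\text{ or }\rho\ge2R(t).
\end{equation}
The potential of a non-negative density decreases in $\rho$, and the subtracted Taylor polynomial is a polynomial in $\rho^2$ and $t$. Hence $\partial_\rho w_0\ge\rho$ if $A$ is large. So it suffices to check that $w_0\ge cR(|t|)$ on $\{\rho=2R,\ t>0\}$ and on $\{\rho=0,\ t<0\}$. The first bound holds because $\Phi(2)>0$. For $n\ge4$ the second follows from \eqref{eq:Tbound}. For $n=3$ it follows from the formula
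\[
w_0(0,t)=\frac12\int_0^\infty\frac{|t|^3R(s)}{s^3(s+|t|)}\,ds,\qquad t<0.
\]

\emph{Step 2. Corrections.} Suppose that $\hat w\in\Phi+\cS^\theta$. For small $t$, the function $\hat w$ is increasing in $y$ and has a unique zero $Y(t)\in1+\cS^\theta$. On the surface $\{\rho=RY\}$, the length of $\nabla w$ is
\[
Q[w](t)=\partial_y\hat w(Y,t)\sqrt{1+((RY)')^2}\in1+\cS^\theta .
\]
Let $a\ge\theta$, and suppose that $\hat v\in\alpha\Phi+\beta+\cS^{a+\theta}$ with $\alpha(t),\beta(t)\in\cS^a$. Replacing $w$ by $w+v$ changes $Y$ by an element of $-\beta+\cS^{a+\theta}$. Since $\Phi'(1)=1$ and $\Phi''(1)=2-n$,
\begin{equation}\label{eq:update}
Q[w+v]\in Q[w]+\alpha+(n-2)\beta+\cS^{a+\theta}.
\end{equation}
By \eqref{eq:slender}, the function $v=-T(\alpha R^{n-2})$ is of this form, with
\[
\beta=-\frac{\alpha}{n-3}\quad\text{if }n\ge4,\qquad\beta=-\alpha\log\frac{t^{1+\theta}}R-\frac{\cA(\alpha R)}R\quad\text{if }n=3.
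\]
If $a$ is not an integer, we can make $\alpha+(n-2)\beta$ equal to any given $h(t)\in\cS^a$ for small $t$. For $n\ge4$ we take $\alpha=(3-n)h$, cut off away from $t=0$. For $n=3$ we take $\alpha R=\mu$, where $\mu$ is given by Lemma \ref{lem:three}(ii) with $H=-Rh$.

We apply this with $a=\theta,2\theta,\dots$, none of which is an integer. By \eqref{eq:update} we obtain functions $v_1,v_2,\dots$, harmonic outside $L$, such that $w_J=w_0+v_1+\dots+v_J$ satisfies $Q[w_J]\in1+\cS^{(J+1)\theta}$.

\emph{Step 3. Summation.} Let $\mathcal R$ be the set of $x\ne0$ near the origin with $t\le0$ or $\rho>R(t)/4$. There $\operatorname{dist}(x,L)\ge c|x|^{2+\eps}$. By \eqref{eq:Tbound} and interior estimates,
\[
|\nabla^lv_j|\le C|x|^{2+j\theta-2l-\eps}\qquad\text{in }\mathcal R.
\]
Define
\[
w=w_0+\sum_{j\ge1}\chi(|x|/r_j)\,v_j,
\]
where $r_j\to0$ so fast that the derivatives of order $l\le j$ of the $j$-th term are bounded by $2^{-j}|x|^{j\theta-2l}$ in $\mathcal R$. Given $l$ and $N$, we then have $\nabla^l(w-w_J)=O(|x|^N)$ in $\mathcal R$ for all large $J$.

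It follows that $\hat w\in\Phi+\cS^\theta$, and that $Q[w]-1$ and all its derivatives vanish to infinite order at $t=0$. Thus the function $Q$ equal to $Q[w](t)$ for $t>0$, and to $1$ for $t\le0$, is smooth and positive near the origin. Likewise, $\Delta w-c_*$ and all its derivatives vanish to infinite order at the origin within $\mathcal R$. Let $\zeta$ be a smooth function of $\rho/R(t)$ which equals $0$ for $\rho\le R/3$ and $1$ for $\rho\ge R/2$, extended by $1$ to $t\le0$. Its derivatives grow at most like powers of $1/|x|$. Hence $f=-c_*-\zeta\,(\Delta w-c_*)$ is smooth near the origin.

\emph{Step 4. Conclusion.} Let $Y$ be the zero of $\hat w$. Near the origin, let $\Omega$ be the complement of the cusp $\{t\ge0,\ \rho\le RY\}$, and let $u=w\chi_\Omega$. Then $u>0$ in $\Omega$. This holds for $Y<y\le2$ because $\hat w$ is increasing, and elsewhere by \eqref{eq:pos}, since $w-w_0=O(|x|^{2+\theta-\eps})$.

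Away from the origin, $u$ is a classical solution with data $f$ and $Q$. As $u$ is bounded, the cusp has finite area and $n\ge3$, a cutoff argument shows that $\Delta u=Q\sigma-f\chi_\Omega$ across the origin as well. Caccioppoli's inequality then gives $u\in H^1_{\rm loc}$.

Finally, $D(RY)/(RY)\to2$, so $t\mapsto RY$ is invertible near $0$. Hence $\Omega=\{x_n>g(x')\}$ with $g(x')=-(RY)^{-1}(|x'|)=-|x'|^{1/2+o(1)}$. Also $|\nabla g|=|x'|^{-1/2+o(1)}$, which is locally in $L^p(\R^{n-1})$ for all $p<2n-2$. A rescaling gives the example in $B_1$.
\end{proof}

\subsection{A non-smooth graph with constant Poisson kernel}

Let $n\ge3$ and $\T=\R^{n-1}/\mathbb Z^{n-1}$. For $g\in C^\infty(\T)$, let $\Gamma_g\subset\T\times\R$ be its graph and $\Area(g)=\cH^{n-1}(\Gamma_g)$. Let $u_g$ be the harmonic function above $\Gamma_g$ which vanishes on $\Gamma_g$ and for which $u_g-2x_n$ is bounded. Then
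\begin{equation}\label{eq:flux}
\int_{\Gamma_g}|\nabla u_g|\,d\cH^{n-1}=2 .
\end{equation}
Our goal is to raise the area to $2$ while keeping $|\nabla u_g|>1$ on $\Gamma_g$.

For $P\in\R^n$ with $|P|>1$ and $P_n>0$, define
\[
F(P)=\Psi\Big(1+\log|P|,\ \log\frac{|P|}{P_n}\Big),\qquad\Psi(\ell,m)=4\log\ell+\log(\ell^2+m),
\]
and let $\cE(g)=\int_{\Gamma_g}F(\nabla u_g)|\nabla u_g|\,d\cH^{n-1}$. We call $g\in C^\infty(\T)$ \emph{admissible} if
\[
|\nabla u_g|>1\ \text{ on }\Gamma_g,\qquad\cE(g)<\cE(0)+1,\qquad[g]_\varpi:=\sup_{x'\ne y'}\frac{|g(x')-g(y')|}{\varpi(|x'-y'|)}<1 .
\]
The function $g=0$ is admissible.

\begin{lemma}\label{lem:corr}
For every $d\in(0,1)$ there is $c(d)>0$ with the following property. If $g$ is admissible and $\Area(g)\le2-d$, then there are admissible functions $g_\eps\to g$ uniformly with $\lim_{\eps\to0}\Area(g_\eps)\ge\Area(g)+c(d)$.
\end{lemma}

\begin{proof}
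Write $u=u_g$, $\Gamma=\Gamma_g$, and $k=|\nabla u|$ on $\Gamma$.

\emph{Step 1. Where to perturb.} By \eqref{eq:flux}, $\int_\Gamma(k-1)\ge d$. The set $\{k\le1+d/8\}$ contributes at most $d/4$ to this integral. By the bound on $\cE$, so does the set $\{k>K\}$, for some $K=K(d)$. Hence $O=\{k>1+d/8\}$ has measure at least $d/(2K)$. Fix $b_0=b_0(d)\in(0,\frac1{10})$ with $(1-2b_0)(1+d/8)>1$.

Extend $u$ smoothly to a tubular neighbourhood of $\Gamma$ in which $|\nabla u|\ge1$, and let $\pi$ be the nearest point projection onto $\Gamma$. Since $n\ge3$, at each $z\in O$ there is a unit vector $e$ orthogonal to both $e_n$ and $\nu(z)$. Let $\xi=e\cdot\pi(x)$ near $z$. On a small patch of $\Gamma$ around $z$, the unit tangent field $\mathbf t=\nabla\xi/|\nabla\xi|$ satisfies
\begin{equation}\label{eq:horizontal}
|\mathbf t_n|\le\nu_n/10 .
\end{equation}
Choose finitely many disjoint patches of this kind in $O$, and a smooth function $b\colon\Gamma\to[0,b_0]$ with compact support in their union, such that $b=b_0$ on a set of measure at least $d/(4K)$. On the patches let $\lambda=|\nabla\xi|/k$. We extend $b$ and $\lambda$ by composition with $\pi$.

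\emph{Step 2. The perturbation.} Let $\eta$ be a cutoff in the tubular neighbourhood, equal to $1$ near $\Gamma$. Define
\[
\zeta=\frac{\lambda u+i\xi}\eps,\qquad v_\eps=u+\eps\,\eta\,\frac b\lambda\re e^{-\zeta},\qquad Z=1-be^{-\zeta}.
\]
Near $\Gamma$ we have $\lambda v_\eps/\eps=\re(\zeta+be^{-\zeta})$. In the half-plane $\{\re\zeta\ge-\frac12\}$ this expression increases with $\re\zeta$, and $|Z-1|\le2b$. Its zero set there is a smooth $2\pi$-periodic graph $\re\zeta=s_b(\operatorname{Im}\zeta)$, with $|s_b|<\frac12$ and $s_0=0$. Let $\gamma_b$ be one period of this curve.

Let $\Gamma_\eps$ be the surface $\{\lambda u=\eps s_b(\xi/\eps)\}$, continued by $\Gamma$ outside the patches. It is a normal graph over $\Gamma$ of height $O(\eps)$, on which $v_\eps=0$ and
\begin{equation}\label{eq:grad}
\nabla v_\eps=P(Z)+O(\eps),\qquad P(Z):=k\re\big(Z(\nu+i\mathbf t)\big).
\end{equation}
Here $k$, $\nu$ and $\mathbf t$ are evaluated at $\pi(x)$. By the choice of $b_0$ we have $|P(Z)|=k|Z|>1$, and by \eqref{eq:horizontal} we have $P_n(Z)\ge k\nu_n/2$. So for small $\eps$ the vertical projection $\Gamma_\eps\to\T$ is a covering map of degree one. Thus $\Gamma_\eps$ is the graph of a smooth function $g_\eps$, with $\nabla g_\eps=O(1)$ and $g_\eps-g=O(\eps)$. In particular $[g_\eps-g]_\varpi\le C\eps/\varpi(\eps)\to0$.

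The function $\eps^2\nabla\zeta\cdot\nabla\zeta$ does not depend on $\eps$, and it vanishes on $\Gamma$ by the choice of $\lambda$. Hence it is $O(|u|)$. It follows that, above $\Gamma_\eps$, we have $|\Delta v_\eps|\le Ce^{-cu/\eps}$ in the tubular neighbourhood and $\Delta v_\eps=0$ outside it. Comparison with $C\eps^2(C-e^{-cu/\eps})$ gives $|u_{g_\eps}-v_\eps|\le C\eps^2$. The surfaces $\Gamma_\eps$ are uniformly smooth at scale $\eps$, so the boundary gradient estimate shows that \eqref{eq:grad} also holds for $\nabla u_{g_\eps}$. In particular $|\nabla u_{g_\eps}|>1$ on $\Gamma_\eps$ for small $\eps$.

\emph{Step 3. Averaging.} The area element of $\Gamma_\eps$ over $\Gamma$ is $\sqrt{1+s_b'(\xi/\eps)^2}+O(\eps)$, and the phase $\xi/\eps$ equidistributes modulo $2\pi$. Thus, for continuous $G$,
\begin{equation}\label{eq:average}
\lim_{\eps\to0}\int_{\Gamma_\eps}G(\nabla u_{g_\eps})\,d\cH^{n-1}=\int_\Gamma\Big(\frac1{2\pi}\int_{\gamma_b}G(P(Z))\,|d\zeta|\Big)d\cH^{n-1}.
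\end{equation}
Each curve $\gamma_b$ has length at least $2\pi$, and $\gamma_{b_0}$ is strictly longer. Taking $G=1$ gives the claimed gain of area.

It remains to show that $\lim_\eps\cE(g_\eps)\le\cE(g)$. We first check that $F(P(Z))$ is superharmonic in the disc $|Z-1|\le2b$. Write $\log Z=\alpha+i\beta$. The arguments of $\Psi$ are
\[
\ell=1+\log k+\alpha,\qquad m=\text{const}-\log\cos(\beta+\beta_0)\ge0,
\]
where $\tan\beta_0=\mathbf t_n/\nu_n$. Since $|\beta+\beta_0|\le\pi/4$, we have $m''(\beta)\le2$. As $\Psi_m>0>\Psi_{mm}$, the Laplacian in $(\alpha,\beta)$ is at most
\[
\Psi_{\ell\ell}+2\Psi_m\le-\frac4{\ell^2}+\frac4{\ell^2+m}\le0 .
\]
Now $\re(\zeta+be^{-\zeta})$ is the Green function, with pole at infinity, of the periodic region to the right of $\gamma_b$. Hence $|Z||d\zeta|/(2\pi)$ is the harmonic measure of this region at infinity, where $Z=1$. Therefore
\[
\frac1{2\pi}\int_{\gamma_b}F(P(Z))\,|P(Z)|\,|d\zeta|\le k\,F(k\nu),
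\]
and \eqref{eq:average} gives the claim. Thus $g_\eps$ is admissible for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Let $X$ be the closure in $C(\T)$ of the set of admissible functions. If $g$ is admissible and $W=\sqrt{1+|\nabla g|^2}$, then $\Area(g)<2$ and
\[
\int_\T W\log(1+\log W)\,dx'\le\cE(0)+1 .
\]
The gradients of admissible functions are thus equi-integrable. Hence every $g\in X$ belongs to $W^{1,1}(\T)$, with $\Area(g)\le2$ and $[g]_\varpi\le1$.

The area is lower semicontinuous on the complete metric space $X$. By Baire's theorem it is continuous at some $g\in X$. Let $g_j\to g$ be admissible. If $\Area(g)<2-d$ for some $d>0$, Lemma \ref{lem:corr} would give admissible $\tilde g_j\to g$ with $\Area(\tilde g_j)\ge\Area(g_j)+c(d)/2$, contradicting continuity. Hence $\Area(g)=2$.

Let $\Omega=\{x_n>g(x')\}$. Extended by zero, the functions $u_{g_j}$ are subharmonic, and $|u_{g_j}-2(x_n)_+|\le C$. A subsequence converges weakly in $H^1_{\rm loc}$ to a function $u\ge0$ which vanishes outside $\Omega$ and satisfies the same bound. By \eqref{eq:flux}, the measure $\Delta u$ has mass $2$ in $\T\times\R$. Since $|\nabla u_{g_j}|>1$ on $\Gamma_{g_j}$, lower semicontinuity of the perimeter gives $\Delta u\ge\cH^{n-1}|_{\partial\Omega}$. The two measures have the same mass, so they are equal. Thus $u$ is a weak solution with $f\equiv0$ and $Q\equiv1$.

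If $\partial\Omega$ were smooth everywhere, we would have $|\nabla u|=1$ on $\partial\Omega$. The maximum principle would give $\partial_nu\le1$ in $\Omega$, which is impossible because $u-2(x_n)_+$ is bounded. We conclude by translating a non-smooth point to the origin.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Serrin's overdetermined problem}

Figalli and Zhang \cite{FZ25} proved that a bounded indecomposable set of finite perimeter is a ball, provided that it satisfies \eqref{eq:ahlfors} and admits a distributional solution of Serrin's problem.

\begin{proof}[Proof of Corollary \ref{cor:serrin}]
By the maximum principle $u\ge0$, and taking $\eta=1$ near $\overline\Omega$ shows that $c>0$. Theorem \ref{thm:low} applies near every boundary point, with $f\equiv1$ and $Q\equiv c$. Hence $u$, extended by zero, is Lipschitz in $\R^n$. Testing the equation with a cutoff function in $B_{2r}(x)$ gives \eqref{eq:ahlfors}. The set $\Omega$ is open and connected, so it is indecomposable, and \cite{FZ25} shows that it is a ball.
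\end{proof}

\subsection{Poisson kernel regularity}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
Let $G$ be the Green function with the given pole, extended by zero. Away from the pole, $G$ is a non-negative $H^1$ function whose Laplacian is the harmonic measure $Q\,\cH^{n-1}|_{\partial\Omega}$. Thus $G$ is a weak solution with $f\equiv0$ near every boundary point. The result follows from Theorem \ref{thm:main} if $n=2$, and from Theorem \ref{thm:low}(i) if $n\ge3$.
\end{proof}

\end{document}
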